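# A short proof that THH(ℤ) is the shift of the image of J

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an odd prime $p$, Devalapurkar and Raksit identified $\mathrm{THH}(\mathbb Z)^\wedge_p$, as a cyclotomic $\mathbb E_\infty$-ring, with the connective cover of $j^{tC_p}$. We give a proof that computes neither $j^{tC_p}$ nor $\mathrm{THH}(\mathbb Z)^{tC_p}$ and assumes no theorem about $\mathrm{TC}(\mathbb Z)$ or the Frobenius of $\mathrm{THH}(\mathbb Z)$. The main point is that, modulo $(p,v_1)$, the fiber of $j\to \mathrm{THH}(\mathbb Z)^\wedge_p$ is an extension of two induced $S^1$-spectra. This also proves their nilpotence theorem.

## 1. Introduction

Fix an odd prime $p$ and put
$$q=2p-2,\qquad J=L_{K(1)}\mathbb S,\qquad j=\tau_{\ge0}J,\qquad T=\mathrm{THH}(\mathbb Z)^\wedge_p .$$
"Equivariant" refers to Borel $S^1$-actions. As in [DR], a cyclotomic spectrum is an equivariant spectrum $X$ with an equivariant map $\varphi\colon X\to X^{tC_p}$.

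We use two constructions from [NS, IV.4.14–15]. The symmetric monoidal functor $(-)^{\rm triv}$ from spectra to cyclotomic spectra is left adjoint to $\mathrm{TC}$. For connective $X$, the *shift* $\mathrm{sh}(X)=\tau_{\ge0}(X^{tC_p})$ is again cyclotomic, and $\varphi$ lifts to a natural cyclotomic map $\varphi^0\colon X\to\mathrm{sh}(X)$. Both $\mathrm{sh}$ and $\varphi^0$ are lax symmetric monoidal.

**Theorem A** (Devalapurkar–Raksit [DR, Theorem 0.1.4]). *There is a canonical equivalence of cyclotomic $\mathbb E_\infty$-rings $T\simeq \mathrm{sh}(j^{\rm triv})$. The map $\varphi^0\colon j^{\rm triv}\to\mathrm{sh}(j^{\rm triv})$ becomes an equivalence after applying $(-)^{tC_p}$ or $(-)^{tS^1}$. In particular, there is a canonical equivalence of $\mathbb E_\infty$-rings $\mathrm{TP}(\mathbb Z)^\wedge_p\simeq j^{tS^1}$.*

### The previous proof

The proof in [DR], the only one I know of, has four ingredients.

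- **(a)** The Segal conjecture for $T$, which says that $T\simeq\mathrm{sh}(T)$.
- **(b)** The Lichtenbaum–Quillen property of $\mathrm{TC}(\mathbb Z)$, which produces a map $j^{\rm triv}\to T$.
- **(c)** The calculation of the ring $\pi_*(T^{tC_p}/p)$ and its Bockstein.
- **(d)** The same calculation for $j^{tC_p}$, carried out using $ku^{tC_p}$ and Adams operations.

Ingredients (a)–(c) are quoted from the work of Bökstedt and Madsen [BM1, BM2]. Later treatments include [Ma, HW, LW]. A further calculation with $ku$, which occupies §3 of [DR], shows that the cofiber of $j^{\rm triv}\to\mathrm{sh}(j^{\rm triv})$ is nilpotent modulo $(p,v_1)$.

### What is new

We replace the calculations by the following statement, in which $v$ is the Adams self-map.

**Theorem B.** *Give $j$ the trivial action, and let $\alpha\colon j\to T$ be any equivariant map under $\mathbb S$. There is an equivariant fiber sequence*
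$$\operatorname{fib}(\alpha)/(p,v)\longrightarrow S^1_+\otimes\Sigma^{q-1}\mathbb F_p\longrightarrow S^1_+\otimes\Sigma^{q+1}T/p .$$
*Consequently $\alpha^{tC_p}$ is an equivalence.*

Theorem B is proved in §3. It makes (c), (d), and the separate nilpotence calculation unnecessary. Its main lemma also reduces (b) to (a) by a short degree count (§5). For (a) we include the known short argument (§4), so none of (a)–(d) is assumed.

The idea is as follows. We have
$$\pi_*(j/p)=\mathbb F_p[v_1]\{1,\alpha_1\},\qquad \pi_*(T/p)=\mathbb F_p[\mu]\{1,\lambda\}.$$
It goes back to Bökstedt and Madsen [BM1] that in homotopy fixed points $v_1$ is detected by $t\mu$ and $\alpha_1$ by $t\lambda$, where $t$ is the Euler class. These relations are usually used to find differentials. They also suggest that $j$ and $T$ agree once $t$ is inverted, whatever the differentials are. We realize each relation by a cofiber sequence, and no spectral sequence is needed.

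## 2. Conventions and inputs

From now on $\mathbb S$, $\mathbb Z$, THH, sums and tensor products are implicitly $p$-completed. A spectrum is *$n$-truncated* if its homotopy vanishes above degree $n$. We use three classical inputs.

**(I1)** $\pi_*\mathrm{THH}(\mathbb F_p)=\mathbb F_p[u]$ with $|u|=2$, and the Frobenius induces $\mathbb F_p[u]\to\mathbb F_p[u^{\pm1}]$. Its fiber is therefore $(-3)$-truncated. See [Bö], [HM], [NS, §IV.4].

**(I2)** The nonequivariant ring $T/p=T\otimes_{\mathbb Z}\mathbb F_p$ has homotopy $\mathbb F_p[\mu]\otimes\Lambda(\lambda)$, with $|\lambda|=q+1$ and $|\mu|=q+2$. This is due to Bökstedt [Bö]. See [KN, §4] for a short derivation from $\pi_*\mathrm{THH}(\mathbb F_p)$.

**(I3)** The following facts of height one homotopy theory hold [Ad, Mi, Bo].

- For $0<i\le q$, the group $\pi_i\mathbb S$ vanishes, except that $\pi_{q-1}\mathbb S=\mathbb F_p\{\alpha_1\}$.
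- There is a map $v\colon\Sigma^q\mathbb S/p\to\mathbb S/p$ whose restriction $v_1$ to the bottom cell has Bockstein $\alpha_1$.
- For every spectrum $Y$ we have $(L_{K(1)}Y)/p\simeq v^{-1}(Y/p)$.
- We have $\pi_*(J/p)=\mathbb F_p[v^{\pm1}]\{1,\alpha_1\}$, $\ \pi_{-1}J\cong\pi_0J\cong\mathbb Z_p$, and $\pi_1J=0$.

Write $Y/(p,v)=Y\otimes\operatorname{cofib}(v)$. Since $\pi_{-1}J$ is torsion free, $j/p=\tau_{\ge0}(J/p)$. Hence
$$\pi_*\big(j/(p,v)\big)=\mathbb F_p\{1,\alpha_1\}.\tag{1}$$
It also follows that $\mathbb S\to j$ is an equivalence after applying either $L_{K(1)}$ or $\tau_{\le1}$.

We also use four formal facts.

**(F1)** If $X$ is a finite free $C_p$-complex, then $(X_+\otimes Y)^{tC_p}=0$ for every $Y$. In particular, $(-)^{tC_p}$ kills the *induced* spectra $S^1_+\otimes Y$. By shearing, $S^1_+\otimes Y$ does not depend on the action on $Y$.

**(F2)** If $(Y_n)$ is a uniformly bounded below tower of spectra with $C_p$-action and $\lim Y_n=0$, then $\lim Y_n^{tC_p}=0$. Indeed, homotopy fixed points commute with limits. Homotopy orbits commute with this limit, because in each degree they are computed on a fixed finite skeleton of $BC_p$.

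**(F3)** If $Y$ is $p$-complete and $\pi_n(Y/p)=0$, then $\pi_nY=0$. For example, (I2) gives $\pi_nT=0$ for $0<n\le q$.

**(F4)** If $Y$ is bounded below, then $Y^{tC_p}$ is $p$-complete and depends only on $Y^\wedge_p$, and $Y^{tS^1}\to(Y^{tC_p})^{hS^1}$ is a $p$-completion [NS, I.2.9, II.4.2]. If $Y$ is also $p$-complete, the last map is an equivalence. This is because $Y^{hS^1}$ is $p$-complete, and so is $Y_{hS^1}$ by the finite skeleton argument.

## 3. Proof of Theorem B

Let $I=\operatorname{fib}(\mathbb S\to T)$. Let $\sigma$ denote the degree one operator on homotopy groups given by a circle action. The first lemma is the familiar description of THH in the stable range (compare [LL, §3]). It expresses the relation $\alpha_1=t\lambda$.

**Lemma 1.** *There is an equivariant equivalence $\tau_{\le q}I\simeq S^1_+\otimes\Sigma^{q-1}\mathbb F_p$. In particular, $\sigma\colon\pi_{q-1}I\to\pi_qI$ is an isomorphism of groups of order $p$.*

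*Proof.* Let $C=\operatorname{cofib}(\mathbb S\to\mathbb Z)$. By (I3), $\tau_{\le q+1}C=\Sigma^q\mathbb F_p$. The natural maps $S^1_+\otimes R\to\mathrm{THH}(R)$ for $R=\mathbb S$ and $R=\mathbb Z$ induce an equivariant map
$$S^1_+\otimes C\longrightarrow \operatorname{cofib}(\mathbb S\to T)=\Sigma I .$$
To estimate its connectivity, forget the action and filter both sides by simplicial skeleta. The layers of the source are $C$ and $\Sigma C$. Those of the target are $C$ and $\Sigma^n\mathbb Z\otimes C^{\otimes n}$ for $n\ge1$. The map is the identity on layer $0$, and on layer $1$ it is induced by the unit $\mathbb S\to\mathbb Z$.

The cofiber is therefore built from $\Sigma C\otimes C$ and the layers with $n\ge2$, so it is $(2q+1)$-connective. Since $q\ge2$, we get
$$\tau_{\le q+1}\Sigma I\simeq\tau_{\le q+1}(S^1_+\otimes C)\simeq S^1_+\otimes\Sigma^q\mathbb F_p.\qquad\square$$

The second lemma expresses the relation $v_1=t\mu$.

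**Lemma 2.** *There is an equivariant cofiber sequence*
$$S^1_+\otimes\Sigma^{q+1}T/p\longrightarrow T/(p,v)\xrightarrow{\ r\ }Q$$
*such that the images of $1,\lambda\in\pi_*(T/p)$ form an $\mathbb F_p$-basis of $\pi_*Q$.*

*Proof.* Let $L$ be the standard complex character of $S^1$, and consider the Euler cofiber sequence
$$S^1_+\otimes\mathbb S\longrightarrow\mathbb S\xrightarrow{\ a\ }\mathbb S^L .$$
The composite $\Sigma^q\mathbb S/p\xrightarrow{v}\mathbb S/p\to T/p$ is nonequivariantly null, since it factors through the Eilenberg–Mac Lane spectrum $\mathbb Z/p$. It therefore extends equivariantly along $a$. Extending $T$-linearly, we obtain an equivariant factorization of $v$:
$$\Sigma^qT/p\xrightarrow{\ a\ }\mathbb S^L\otimes\Sigma^qT/p\xrightarrow{\ m\ }T/p .$$
Put $Q=\operatorname{cofib}(m)$. The octahedral axiom gives the stated cofiber sequence.

It remains to compute $\pi_*Q$. Nonequivariantly, $m$ is a $T$-linear map $\Sigma^{q+2}T/p\to T/p$. Since $\pi_{q+3}(T/p)=0$, it is determined by $x=m(1)\in\pi_{q+2}(T/p)=\mathbb F_p\{\mu\}$, and so it is multiplication by $x$. By (I2), it suffices to show that $x\ne0$.

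Restricting the extension to the bottom cell of $\Sigma^q\mathbb S/p$ gives a map of equivariant fiber sequences
$$\begin{array}{ccccc}
S^1_+\otimes\Sigma^q\mathbb S&\longrightarrow&\Sigma^q\mathbb S&\xrightarrow{\ a\ }&\Sigma^q\mathbb S^L\\
\downarrow&&\ \ \downarrow{\scriptstyle v_1}&&\ \downarrow{\scriptstyle x}\\
I/p&\longrightarrow&\mathbb S/p&\longrightarrow&T/p .
\end{array}$$
The left map sends the bottom cell to a lift $y\in\pi_q(I/p)$ of $v_1$. By equivariance, it sends the top cell to $\sigma y$. Thus the boundary map of the lower row satisfies $\partial x=\pm\sigma y$.

Let $\delta\colon I/p\to\Sigma I$ be the Bockstein. The class $\delta y\in\pi_{q-1}I$ is nonzero, because it maps to $\delta v_1=\alpha_1$. By Lemma 1,
$$\delta\partial x=\pm\sigma\delta y\ne0 .$$
Hence $x\neq0$. $\square$

*Proof of Theorem B.* Let $D$ be the fiber of the composite
$$j/(p,v)\xrightarrow{\ \alpha\ }T/(p,v)\xrightarrow{\ r\ }Q .\tag{2}$$
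This composite sends $1$ to $1$. By (1) and Lemma 2, $D$ has exactly two nonzero homotopy groups:
$$\pi_{q-1}D\cong\pi_{q-1}\big(j/(p,v)\big)=\mathbb F_p\{\alpha_1\},\qquad \pi_qD\cong\pi_{q+1}Q=\mathbb F_p\{\lambda\}.$$

Since $\alpha$ is a map under $\mathbb S$, the maps $\mathbb S\to j/(p,v)$ and $T\to Q$ induce an equivariant map of fibers $I\to D$. It is surjective on $\pi_{q-1}$, because $\pi_{q-1}T=0$ and so $\alpha_1$ lifts to $I$. It is surjective on $\pi_q$, because $\pi_qT=0$ and so $\lambda$ lifts to $\pi_{q+1}T$. By Lemma 1 both surjections are bijections, and
$$D\simeq\tau_{\le q}I\simeq S^1_+\otimes\Sigma^{q-1}\mathbb F_p .$$
Put $K=\operatorname{fib}(\alpha)$. The fiber sequence $K/(p,v)\to D\to\operatorname{fib}(r)$ of the composite (2) is the one asserted.

By (F1), $(K/(p,v))^{tC_p}=0$. So $v$ acts invertibly on $(K/p)^{tC_p}$, and
$$(K/p)^{tC_p}\simeq\lim_n\,(\Sigma^{nq}K/p)^{tC_p}.$$
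This limit is zero by (F2), because the connectivity of $\Sigma^{nq}K/p$ tends to infinity. Finally, $K^{tC_p}$ is $p$-complete by (F4), so it vanishes. $\square$

## 4. The Segal conjecture for $T$

The result of this section is due to Bökstedt and Madsen. The proof is the weight filtration argument of Mathew [Ma, §5] and Hahn–Wilson [HW, §4], specialized to $\mathbb Z$.

**Proposition 3.** *The fiber of $\varphi\colon T\to T^{tC_p}$ is $(-2)$-truncated. In particular, $\varphi^0\colon T\to\mathrm{sh}(T)$ is an equivalence.*

*Proof.* Recall the standard description of $B=\mathrm{THH}(\mathbb S[z])$ ([NS, IV.3.1], [BMS, §11.1]). It is the suspension spectrum of the cyclic bar construction of $\mathbb N$. This is a commutative monoid $\coprod_{n\ge0}X_n$ with the following properties.

- $X_0$ is a point, and $X_n\simeq S^1/C_n$ for $n\ge1$.
- For $n\geq 1$, multiplication by $z$ is a nonequivariant equivalence $X_n\to X_{n+1}$.
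- The Frobenius is induced by the monoid map whose components are the homotopy equivalences $X_n\cong X_{pn}^{C_p}\subset X_{pn}$.

Map $\mathbb S[z]\to\mathbb Z$ by $z\mapsto p$. Put $F^n=T\otimes_BB_{\ge n}$, where $B_{\ge n}$ is the ideal of weights $\ge n$. Each $F^n$ is connective, and $F^0=T$. By the second property, the underlying tower $(F^n)_{n\ge1}$ is that of multiplication by $p$ on the $p$-complete spectrum $F^1$. Thus $\lim F^n=0$.

Since $\mathbb Z\otimes_{\mathbb S[z]}\mathbb S=\mathbb F_p$, where $z\mapsto 0$ in $\mathbb S$, we have $T\otimes_B\mathbb S=\mathrm{THH}(\mathbb F_p)$ as cyclotomic rings. Hence
$$\mathrm{gr}^n:=F^n/F^{n+1}\simeq\mathrm{THH}(\mathbb F_p)\otimes (X_n)_+ .$$

The Frobenius maps of $T$ and $B$ give compatible maps $F^n\to(F^{pn})^{tC_p}$. Let $\Phi^n$ be their fibers. Then $\Phi^0=\operatorname{fib}(\varphi)$, and $\lim\Phi^n=0$ by (F2). For $p\nmid k$ we have $(\mathrm{gr}^k)^{tC_p}=0$ by (F1). So $\Phi^n/\Phi^{n+1}$ is the fiber of $\mathrm{gr}^n\to(\mathrm{gr}^{pn})^{tC_p}$. By the third property and the finiteness of $X_n$, this map is
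$$\varphi\otimes\mathrm{id}\colon\ \mathrm{THH}(\mathbb F_p)\otimes (X_n)_+\longrightarrow\mathrm{THH}(\mathbb F_p)^{tC_p}\otimes (X_n)_+ .$$
Its fiber is $(-2)$-truncated by (I1), as $X_n$ is a point or a circle. Therefore $\Phi^0=\lim_n\Phi^0/\Phi^n$ is $(-2)$-truncated. $\square$

## 5. The map $j^{\rm triv}\to T$

Put $A=\mathrm{TC}(T)=\mathrm{TC}(\mathbb Z)^\wedge_p$. The next statement is also due to Bökstedt and Madsen. We follow the usual pattern of combining the Segal conjecture with vanishing of the canonical map in high degrees (see [HW, §3]). Lemma 2 supplies that vanishing directly.

**Proposition 4.** *The map $A\to L_{K(1)}A$ is an isomorphism on $\pi_n$ for $n\ge2$.*

*Proof.* Let $W=T/(p,v)$. Then $A/(p,v)$ is the fiber of
$$\varphi^{hS^1}-\mathrm{can}\colon\ W^{hS^1}\longrightarrow(W^{tC_p})^{hS^1}.$$
The map $\mathrm{can}$ is natural for all equivariant maps, and $r^{tC_p}$ is an equivalence by Lemma 2 and (F1). So $\mathrm{can}$ factors through the $(q+1)$-truncated spectrum $Q^{hS^1}$. It is therefore zero on $\pi_n$ for $n\ge q+2$.

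The cells of $\operatorname{cofib}(v)$ have dimension at most $q+2$. By Proposition 3, the fiber of $\varphi^{hS^1}$ is $q$-truncated, so $\varphi^{hS^1}$ is bijective on $\pi_n$ for $n\ge q+2$. It follows that $A/(p,v)$ is $(q+1)$-truncated.

The maps in the telescope $A/p\to\Sigma^{-q}A/p\to\cdots$ have fibers $\Sigma^{-kq-1}A/(p,v)$ for $k\ge1$, and these are all $0$-truncated. Hence the fiber of $A/p\to v^{-1}(A/p)=(L_{K(1)}A)/p$ is $0$-truncated. By (F3), so is the fiber of $A\to L_{K(1)}A$. $\square$

The following formal deduction is the one used in [DR, §1.3].

**Corollary 5.** *The space of maps of cyclotomic $\mathbb E_\infty$-rings $j^{\rm triv}\to T$ is contractible.*

*Proof.* By adjunction, this is the space of $\mathbb E_\infty$-maps $j\to\tau_{\ge0}A$. Put $A'=L_{K(1)}A$. By Proposition 4,
$$\tau_{\ge0}A\simeq\tau_{\ge0}A'\times_{\tau_{[0,1]}A'}\tau_{[0,1]}A .$$
The unit $\mathbb S\to j$ is a map of connective rings that becomes an equivalence after $L_{K(1)}$ and after $\tau_{\le1}$. So for each of the three rings on the right, the space of maps from $j$ agrees with the space of maps from $\mathbb S$. That space is contractible, since the rings are $p$-complete. $\square$

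## 6. Proof of Theorem A

Let $\alpha\colon j^{\rm triv}\to T$ be the map of Corollary 5. Naturality gives a commutative square of cyclotomic $\mathbb E_\infty$-rings
$$\begin{array}{ccc}
j^{\rm triv}&\xrightarrow{\ \ \alpha\ \ }&T\\
\ \ \downarrow{\scriptstyle\varphi^0}&&\ \ \downarrow{\scriptstyle\varphi^0}\\
\mathrm{sh}(j^{\rm triv})&\xrightarrow{\mathrm{sh}(\alpha)}&\mathrm{sh}(T).
\end{array}$$
The right map is an equivalence by Proposition 3. The bottom map is $\tau_{\ge0}(\alpha^{tC_p})$, which is an equivalence by Theorem B. This gives $T\simeq\mathrm{sh}(j^{\rm triv})$. The equivalence is canonical, and agrees with that of [DR], because $\alpha$ is unique up to contractible choice.

Under this equivalence the left map is identified with $\alpha$. It is therefore inverted by $(-)^{tC_p}$, and then by $(-)^{tS^1}$ in view of (F4). As the Tate construction is lax symmetric monoidal, we obtain equivalences of $\mathbb E_\infty$-rings
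$$j^{tS^1}\xrightarrow{\ \sim\ }T^{tS^1}\simeq\mathrm{TP}(\mathbb Z)^\wedge_p.\qquad\square$$

The nilpotence theorem [DR, Theorem 0.3.2] follows with an explicit bound.

**Corollary 6.** *Modulo $(p,v)$, the cofiber of $j^{\rm triv}\to\mathrm{sh}(j^{\rm triv})$ is an extension of two induced spectra. Consequently, for every equivariant spectrum $Y$, the map $j^{\rm triv}\otimes Y\to\mathrm{sh}(j^{\rm triv})\otimes Y$ is inverted by $(-)^{tS^1}/(p,v)$.*

*Proof.* We have just identified $j^{\rm triv}\to\mathrm{sh}(j^{\rm triv})$ with $\alpha$, so the first claim is Theorem B. Induced spectra remain induced after tensoring with $Y$, and $(-)^{tS^1}$ kills them. $\square$
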